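\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{opr}{Definition}
\newtheorem{thrm}{Theorem}
\renewcommand\thethrm{\Alph{thrm}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\supp}{\operatorname{supp}}

\title{Forbidden scalar products for integer vectors\\ and a sharp Frankl--R\"odl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
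We find the exact exponential rate in two forbidden intersection problems whose parameters grow linearly with the dimension $n$.

The first part is about vectors whose coordinates take values in a fixed finite set $\Sigma\subset\Z$, each value a prescribed number of times. Let $k$ be their squared length and let $l$ be at most their average scalar product. Suppose that $k-l$ is divisible by a certain constant $M(\Sigma)$. We prove that the largest family avoiding the scalar product $l$ has, up to a factor $e^{o(n)}$, the size of the largest family with all scalar products greater than $l$, and we compute this size. For the set of all $\{0,\pm1\}$-vectors with $k\le 0.9n$ nonzero coordinates and any $l\le0$, no divisibility is needed. For example, the largest family of $\{0,\pm1\}$-vectors with $n/2$ nonzero coordinates and no orthogonal pair has size $(2.2649\ldots+o(1))^n$.

The second part is about pairs of families over arbitrary alphabets that avoid one value of an arbitrary $\Z^d$-valued sum $\sum_i c(x_i,y_i)$. We show that, up to factors $e^{o(n)}$, the largest such pairs are product constructions which avoid this value because of a linear inequality or a congruence. This determines the best exponent in the Frankl--R\"odl theorem on forbidden intersection patterns.
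\end{abstract}

\section{Introduction}

Put $[n]=\{1,\ldots,n\}$. The study of families with restricted intersections begins with the following result.

\begin{thm*}[Erd\H os, Ko and Rado \cite{EKR}]
Let $n\ge 2k$. A family of $k$-subsets of $[n]$ with no two disjoint members has at most $\binom{n-1}{k-1}$ members.
\end{thm*}

One way to go further is to forbid all intersections below a given size. This problem was solved by Ahlswede and Khachatrian \cite{AK}. Another is to forbid just one intersection size. Frankl and Wilson \cite{FW} obtained strong bounds for this problem under a prime power assumption. Frankl and R\"odl \cite{FR} removed the assumption and also treated pairs of families over any alphabet, at the price of much weaker exponents.

A third way is to replace sets by integer vectors and intersections by scalar products. Raigorodskii \cite{R1,R2} extended the Frankl--Wilson method to $\{0,\pm1\}$-vectors and so improved the bounds in Borsuk's problem and for the chromatic number of $\mathbb R^n$. His upper bounds are exponentially larger than the known constructions, for which see \cite{GLRU,ABR}. This gap led Frankl and Kupavskii to a systematic study of $\{0,\pm1\}$-vectors; see the introductions of \cite{FK1,FK2}. Let $\mathcal L_k$ be the set of vectors in $\{0,\pm1\}^n$ with $k$ nonzero coordinates. For fixed $k$ they determined the largest subfamily of $\mathcal L_k$ with scalar products bounded from below, exactly or asymptotically. They also showed that forbidding a single negative product gives asymptotically the same answer.

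\begin{thrm}[Frankl, Kupavskii \cite{FK1}]\label{thA}
Fix $0\le l<k$, and let $f(k,l)$ be the largest size of a subset of $\{0,1\}^k$ of Hamming diameter at most $l$. The largest subfamily of $\mathcal L_k$ avoiding the scalar product $-l-1$ has size $f(k,l)\binom nk+O(n^{k-1})$.
\end{thrm}

Geometric applications need $k$ and $l$ to be linear in $n$. The best bounds known to us in this regime are recent.

\begin{thrm}[Akhiiarov, Koshelev, Kupavskii, Raigorodskii \cite{AKKR}]\label{thB}
Let $l<0$ and let $q=k-l$ be a power of two. A subfamily of $\mathcal L_k$ with a fixed number of $1$'s that avoids the scalar product $l$ has size at most $q\tau^{-q}(1+\tau+\tau^3)^n$ for every $0<\tau\le1$.
\end{thrm}

The paper \cite{AKKR} contains finer bounds for all integer alphabets. It proves that the exponent is sharp when the letters $-1,0,1$ have frequencies $\frac5{26},\frac8{13},\frac5{26}$ and $l\sim-\frac2{13}n$, along a sequence on which $k-l$ is a power of two.

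This paper has two main results. First, we determine the exponent for every integer alphabet, all frequencies and every $l$ up to the average scalar product, provided that $k-l$ is divisible by a constant depending only on the alphabet. For $\{0,\pm1\}$-vectors we also treat the other residues in most cases. These results are stated in Section~\ref{sec:res}. Second, we solve the two-family problem on the exponential scale, for all alphabets and all forbidden values of any additive statistic. This is stated in Section~\ref{sec:pairs}. Both results rest on Proposition~\ref{main}, whose proof is elementary.

\section{Families of integer vectors}

Logarithms are natural, $H$ denotes entropy, and $h(p)=-p\log p-(1-p)\log(1-p)$. For a distribution $P$ on a finite alphabet, $\T(n,P)$ is the set of words of length $n$ in which each letter $a$ occurs exactly $nP(a)$ times. We say that these words have \emph{composition} $P$, and we always assume that the numbers $nP(a)$ are integers. Recall that $nH(P)-O(\log n)\le\log|\T(n,P)|\le nH(P)$.

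In this section $\Sigma\subset\Z$ is a fixed finite alphabet with $|\Sigma|\ge2$, and $L=\max_{a\in\Sigma}|a|$. The squared length of the vectors in $\T=\T(n,P)$ and their average scalar product are
$$k=n\sum_aP(a)a^2,\qquad \bar l=n\Big(\sum_aP(a)a\Big)^2.$$
We write $\kappa=k/n$. For an integer $l$ put
\begin{align*}
F(\T,l)&=\max\{|\A|:\A\subset\T,\ \langle\x,\y\rangle\ge l\text{ for all }\x,\y\in\A\},\\
G(\T,l)&=\max\{|\A|:\A\subset\T,\ \langle\x,\y\rangle\ne l\text{ for all }\x,\y\in\A\},
\end{align*}
and define $F(\mathcal L_k,l)$ and $G(\mathcal L_k,l)$ in the same way. Clearly, $G(\T,l)\ge F(\T,l+1)$.

For distributions $\alpha,\beta$ on $\Sigma$, let $s(\alpha,\beta)$ be the minimum of $\E\,\xi\xi'$ over all couplings with $\xi\sim\alpha$ and $\xi'\sim\beta$. By the rearrangement inequality,
$$s(\alpha,\beta)=\int_0^1Q_\alpha(u)Q_\beta(1-u)\,du,$$
where $Q_\alpha$ is the nondecreasing quantile function of $\alpha$. Write $s(\gamma)=s(\gamma,\gamma)$.

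\begin{opr}
For $\lambda\le\kappa$ let
$$\Phi(P,\lambda)=\max\Big\{\sum_r\pi_rH(\gamma_r):\ \sum_r\pi_r\gamma_r=P,\ \ \sum_r\pi_rs(\gamma_r)\ge\lambda\Big\},$$
where the maximum is over finite convex combinations $\sum_r\pi_r\gamma_r$ of distributions on $\Sigma$.
\end{opr}

The decomposition of $P$ into point masses is admissible. By Carath\'eodory's theorem $|\Sigma|+2$ terms suffice, and so the maximum is attained. The function $\Phi$ is nonnegative, concave in $(P,\lambda)$ and nonincreasing in $\lambda$.

\subsection{Simple properties of $\Phi$}

\begin{prop}\label{cont}
We have $\Phi(P,\kappa)=0$. For $\lambda\le\kappa$ and $0\le\delta\le1/4$ we have
$$\Phi(P,\lambda-\delta)\le\Phi(P,\lambda)+h(2\delta)+2\delta\log|\Sigma|.$$
\end{prop}

\begin{proof}
By concavity it is enough to show that $\Phi(P,\kappa-\delta)\le h(2\delta)+2\delta\log|\Sigma|$. For independent $\xi,\xi'\sim\gamma$,
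$$2\big(\E\xi^2-s(\gamma)\big)\ge\E(\xi-\xi')^2\ge\Pr(\xi\neq\xi')\ge1-\max_a\gamma(a).$$
Hence any combination admissible for $\kappa-\delta$ satisfies $\sum_r\pi_r(1-\max_a\gamma_r(a))\le2\delta$. Now apply Fano's inequality.
\end{proof}

\begin{prop}\label{lower}
For $l\le k$ we have $\log F(\T,l)\ge n\Phi(P,l/n)-O(\log n)$.
\end{prop}

\begin{proof}
Let $C=C(\Sigma)$ be large. If $l+C>k$, then $n\Phi(P,l/n)=O(\log n)$ by Proposition~\ref{cont} and there is nothing to prove. Otherwise take an optimal combination with at most $|\Sigma|+2$ terms for $\lambda=(l+C)/n$. Round the numbers $n\pi_r\gamma_r(a)$ to integers $n_{r,a}$ with $\sum_rn_{r,a}=nP(a)$. Split $[n]$ into parts $J_r$ of sizes $\sum_an_{r,a}$, and take all vectors that have $n_{r,a}$ coordinates equal to $a$ in $J_r$ for all $r$ and $a$.

The value of a transportation problem is a Lipschitz function of its margins. So all scalar products in this family are at least $n\sum_r\pi_rs(\gamma_r)-O(1)\ge l$. The logarithm of its size is $n\Phi(P,\lambda)-O(\log n)$, and Proposition~\ref{cont} completes the proof.
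\end{proof}

These families generalize the Frankl families from \cite{AK} and their signed versions from \cite{GLRU,ABR}. The next proposition lets us pass from two families to one. Its proof takes a maximum and a minimum, as in the Ahlswede--Daykin inequality \cite{AD}.

\begin{prop}\label{uncross}
Let $(\alpha,\beta)$ be a random pair of distributions on $\Sigma$ that takes finitely many values and satisfies $\E\alpha=\E\beta=P$. Then $\E H(\alpha)+\E H(\beta)\le2\Phi\big(P,\E s(\alpha,\beta)\big)$.
\end{prop}

\begin{proof}
Let $\gamma$ and $\gamma'$ have quantile functions $\max(Q_\alpha,Q_\beta)$ and $\min(Q_\alpha,Q_\beta)$. Their distribution functions are the minimum and the maximum of those of $\alpha$ and $\beta$. It follows that $\gamma+\gamma'=\alpha+\beta$, and that $\gamma(a)$ and $\gamma'(a)$ lie between $\alpha(a)$ and $\beta(a)$ for each $a$. By concavity of $-p\log p$, we get $H(\gamma)+H(\gamma')\ge H(\alpha)+H(\beta)$.

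For all real numbers we have
$$ab'+ba'\le\max(a,b)\max(a',b')+\min(a,b)\min(a',b').$$
Apply this with $a,b$ the values of $Q_\alpha,Q_\beta$ at $u$ and $a',b'$ their values at $1-u$. Integration gives $2s(\alpha,\beta)\le s(\gamma)+s(\gamma')$. Thus $P=\frac12\E\gamma+\frac12\E\gamma'$ is an admissible combination with large enough entropy.
\end{proof}

For $\Sigma=\{0,\pm1\}$ let $\Phi_0(\kappa,\lambda)$ be the maximum of $\Phi(P,\lambda)$ over all $P$ with $P(0)=1-\kappa$. By concavity and symmetry it is attained when $P(1)=P(-1)$. Put $\Psi_0(\kappa)=\kappa\log2+\frac12h(\kappa)$.

\begin{prop}\label{tern}
We have
\begin{equation}\label{eq:phi0}
e^{\Phi_0(\kappa,\lambda)}=\inf_{z>0,\ 0<q\le1}\ \frac{\max\{z+q+zq^4,\ 1+zq+zq^3\}}{z^{\kappa}q^{\kappa-\lambda}}.
\end{equation}
Moreover, $\Phi_0(\kappa,\lambda)\ge\Psi_0(\kappa)$ whenever $\lambda\le0$ and $\kappa\le0.9$.
\end{prop}

\begin{proof}
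If $\gamma(1)\ge\gamma(-1)$, then the quantile formula gives
$$\gamma(1)+\gamma(-1)-s(\gamma)=\min\{\gamma(0)+4\gamma(-1),\ \gamma(1)+3\gamma(-1)\}.$$
If $\gamma(1)<\gamma(-1)$, then the same holds with ``$\le$''. In computing $\Phi_0$ we may reflect any $\gamma_r$, and then merge all terms for which the same linear form gives the minimum. So we maximize $\pi H(\gamma_1)+(1-\pi)H(\gamma_2)$ under two constraints: the total mass of $\pm1$ is $\kappa$, and
$$\pi\big(\gamma_1(0)+4\gamma_1(-1)\big)+(1-\pi)\big(\gamma_2(1)+3\gamma_2(-1)\big)\le\kappa-\lambda.$$
This is a concave program in the variables $\pi\gamma_1,(1-\pi)\gamma_2$. Formula \eqref{eq:phi0} is its Lagrange dual, with multipliers $\log z$ and $\log q$.

For the second statement we use a single $\gamma$ with $s(\gamma)=0$. If $\kappa\le1/2$, take $\gamma(-1)=0$. Its entropy is $h(\kappa)\ge\Psi_0(\kappa)$. If $\kappa\ge1/2$, take $\gamma(1)-\gamma(-1)=1/2$. Then
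$$H(\gamma)-\Psi_0(\kappa)=\tfrac12h(\kappa)+\kappa h\big(\tfrac12-\tfrac1{4\kappa}\big)-\kappa\log2.$$
This function is concave, vanishes at $\kappa=1/2$ and equals $0.015\ldots$ at $\kappa=0.9$.
\end{proof}

\subsection{Results}\label{sec:res}

All error terms below depend only on $\Sigma$ and $n$. We start with the problem in which all small scalar products are forbidden.

\begin{thm}\label{th1}
For all $n$, $P$ and $l\le k$ we have
$$n\Phi(P,l/n)-O(\log n)\le\log F(\T,l)\le n\Phi(P,l/n).$$
\end{thm}

Our first main result says that forbidding one scalar product has the same effect. Let $M(\Sigma)$ be the square of the least common multiple of the nonzero differences $a-b$, where $a,b\in\Sigma$.

\begin{thm}\label{th2}
Let $l<k$ and $l\le\bar l$, and suppose that $M(\Sigma)$ divides $k-l$. Then
$$\log G(\T,l)=n\Phi(P,l/n)+o(n).$$
\end{thm}

Since $\bar l\ge0$, this includes nonpositive $l$ for all compositions. The distance graph defined on $\T$ by the scalar product $l$ is vertex-transitive. So the theorem also gives its chromatic number, which is $\exp\big(nH(P)-n\Phi(P,l/n)+o(n)\big)$.

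For $\Sigma=\{0,\pm1\}$ we have $M(\Sigma)=4$, and there is a second construction. Split the coordinates into pairs, after setting one coordinate aside if $k$ is odd. Take all vectors in $\T$ whose support is a union of pairs, together with that coordinate if $k$ is odd. All scalar products in this family are congruent to $k$ modulo $2$. Its size is $e^{n\Psi(P)-O(\log n)}$, where $\Psi(P)=H(P)-\frac12h(\kappa)$.

\begin{thm}\label{th3}
Let $\Sigma=\{0,\pm1\}$, $l<k$ and $l\le\bar l$. Then
$$\log G(\T,l)\le n\max\{\Phi(P,l/n),\Psi(P)\}+o(n).$$
Equality holds if $k-l$ is odd, and also if $\Phi(P,l/n)\ge\Psi(P)$.
\end{thm}

We obtain the counterpart of Theorem~\ref{thA} in the linear regime.

\begin{cor}\label{cor}
Let $1\le k\le n$. For $l\le k$ we have $\log F(\mathcal L_k,l)=n\Phi_0(\kappa,l/n)+O(\log n)$. For $l\le0$ we have
\begin{align*}
1.\quad \log G(\mathcal L_k,l)&=n\Phi_0(\kappa,l/n)+o(n)&&\text{if }k\le0.9n\text{ or }4\mid k-l,\\
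2.\quad \log G(\mathcal L_k,l)&=n\max\{\Phi_0(\kappa,l/n),\Psi_0(\kappa)\}+o(n)&&\text{if }k-l\text{ is odd}.
\end{align*}
\end{cor}

\begin{proof}
For the upper bounds, split $\mathcal L_k$ into $k+1$ sets $\T(n,P)$. Then apply the three theorems, the inequality $\Psi(P)\le\Psi_0(\kappa)$ and Proposition~\ref{tern}. For the lower bounds, use the two constructions with $P(1)=P(-1)=\kappa/2$. If $k$ is odd, one of the totals $k/2$ is rounded up and the other down.
\end{proof}

For example, let $k=n/2$ and $l=0$. The infimum in \eqref{eq:phi0} is attained where the two terms are equal, at $z=1/(1-q^3)$ with $2q^4+4q^3+q=1$. This gives
$$G(\mathcal L_{n/2},0)=\Big(\frac{1+q}{\sqrt{q(1-q^3)}}+o(1)\Big)^n=(2.2649\ldots+o(1))^n.$$
For these proportions the expression in Theorem~\ref{thB} has base $2.295\ldots$. At $\kappa=5/13$ and $\lambda=-2/13$, the point $z=1$, $q=1/2$ gives the sharp rate $\frac{13}8\,2^{7/13}$ found in \cite{AKKR}.

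\medskip\noindent\textbf{Remark.} Neither hypothesis of Theorem~\ref{th2} can be dropped. We have $\Phi_0(1,0)=h(1/4)<\log2=\Psi_0(1)$, so parity matters when $k$ is close to $n$. If $l$ is close to $k$, then error-correcting codes are exponentially larger than $F(\T,l)$. We do not determine $G(\T,l)$ for $l>\bar l$. For $\{0,\pm1\}$-vectors and $l\le\bar l$, the only case left open is that in which $k-l\equiv2\pmod4$ and $\Psi(P)>\Phi(P,l/n)$.

\section{Pairs of families}\label{sec:pairs}

Let $\Sigma_1,\Sigma_2$ be finite alphabets and let $c:\Sigma_1\times\Sigma_2\to\Z^d$ be any function. For words of equal length put $c(\x,\y)=\sum_ic(x_i,y_i)$, and for families put $c(\A,\B)=\{c(\x,\y):\x\in\A,\ \y\in\B\}$. Scalar products and Hamming distances have this form. So does the \emph{intersection pattern} of $\x$ and $\y$, which is the matrix with entries $|\{i:x_i=a,\ y_i=b\}|$.

\begin{thm*}[Frankl and R\"odl {\cite[Theorem 1.15]{FR}}]
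For any $\eta>0$ there is $\varepsilon>0$ such that the following holds for large $n$. Let $t$ be an integer matrix with margins $nP$ and $nQ$ and with all entries at least $\eta n$. If $\A\subset\T(n,P)$ and $\B\subset\T(n,Q)$ both have density at least $(1-\varepsilon)^n$, then some $\x\in\A$ and $\y\in\B$ have intersection pattern $t$.
\end{thm*}

Keevash and Long \cite{KL} gave another proof and extended the theorem to general vector-valued intersections. Neither proof gives the best $\varepsilon$. To state the sharp result we need a definition.

\begin{opr}
Take a partition $[n]=J_1\cup\ldots\cup J_R$, distributions $\alpha_r$ on $\Sigma_1$ and distributions $\beta_r$ on $\Sigma_2$. Let $\A^*$ consist of all words that have composition $\alpha_r$ on $J_r$ for every $r$, and define $\B^*$ from the $\beta_r$ in the same way. We call $(\A^*,\B^*)$ a \emph{product pair} with $R$ parts.
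\end{opr}

\begin{thm}\label{th4}
There is $R=R(|\Sigma_1|,|\Sigma_2|)$ such that the following holds for any $\varepsilon>0$ and $n\ge n_0(c,\varepsilon)$. Let $\A\subset\T(n,P)$ and $\B\subset\T(n,Q)$ be nonempty, and let $t\in\Z^d\setminus c(\A,\B)$. Then there is a product pair $\A^*\subset\T(n,P)$, $\B^*\subset\T(n,Q)$ with at most $R$ parts such that
$$|\A^*|\ge e^{-\varepsilon n}|\A|,\qquad|\B^*|\ge e^{-\varepsilon n}|\B|,$$
and at least one of the following holds:
\begin{enumerate}
\item a hyperplane strictly separates $t$ from $c(\A^*,\B^*)$;
\item $c(\A^*,\B^*)$ lies in a coset of a subgroup of $\Z^d$, and this coset does not contain $t$.
\end{enumerate}
\end{thm}

In both cases $t\notin c(\A^*,\B^*)$. So the theorem describes, on the exponential scale, all possible pairs of sizes of families avoiding $t$. Both alternatives can be read off from the boundedly many parameters of the product pair. The first is a transportation problem on each part. The second involves only the \emph{mixed differences}
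$$c(a,b)-c(a,b')-c(a',b)+c(a',b')$$
with $a,a'\in\supp\alpha_r$ and $b,b'\in\supp\beta_r$. Thus the best exponent in the Frankl--R\"odl theorem is the value of an optimization problem whose dimension does not depend on $n$.

\section{Profiles and pruning}

The proofs combine two classical ideas. One is the use of the chain rule and of couplings in isoperimetric problems, which goes back to Marton \cite{Ma}. It gives exact exponents when a whole half-line of values is forbidden; see Ahlswede, Yang and Zhang \cite{AYZ} and Yu \cite{Yu}. The other is the deletion of coordinates one after another, as in \cite{FR}. We delete long blocks instead, and this makes the total loss negligible. We also borrow from Csisz\'ar and K\"orner \cite{CK} the device of conditioning on the past of one word and the future of the other.

For $f:\Sigma_1\times\Sigma_2\to\mathbb R$, let $f^+(\alpha,\beta)$ and $f^-(\alpha,\beta)$ be the maximum and the minimum of $\E f(\xi,\xi')$ over all couplings of $\alpha$ and $\beta$. For a subgroup $\Gamma$ of $\Z^d$, we call $(\alpha,\beta)$ \emph{$\Gamma$-additive} if all mixed differences of $c$ on $\supp\alpha\times\supp\beta$ lie in $\Gamma$.

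Let $(X,Y)$ be a random pair of words of length $n$, not necessarily independent. Let $\alpha_i$ and $\beta_i$ be the conditional distributions of $X_i$ and of $Y_i$ given
$$(X_{<i},Y_{>i})=(X_1,\ldots,X_{i-1},Y_{i+1},\ldots,Y_n).$$
The \emph{profile} of $(X,Y)$ is the random pair $(\alpha,\beta)=(\alpha_I,\beta_I)$, where $I\in[n]$ is uniform and independent of $(X,Y)$.

Suppose that $(X,Y)$ is uniform on a set $\EE\subset\A\times\B$, where $\A\subset\T(n,P)$ and $\B\subset\T(n,Q)$. Then $\E\alpha=P$ and $\E\beta=Q$. By the chain rule,
\begin{equation}\label{eq:ent}
n\,\E H(\alpha)\ge H(X\mid Y)\ge\log\frac{|\EE|}{|\B|},\qquad
n\,\E H(\beta)\ge H(Y\mid X)\ge\log\frac{|\EE|}{|\A|}.
\end{equation}

\begin{lem}\label{tele}
For any random pair $(X,Y)$ the following holds.\\
(i) $\sum_i\E f^+(\alpha_i,\beta_i)\le\max\{f(\x,\y):\x\in\supp X,\ \y\in\supp Y\}$ for every real-valued $f$.\\
(ii) If $c$ is constant modulo $\Gamma$ on $\supp X\times\supp Y$, then each $(\alpha_i,\beta_i)$ is always $\Gamma$-additive.
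\end{lem}

\begin{proof}
(i) For $0\le i\le n$ put
$$g_i(\x_{\le i},\y_{>i})=\max\{f(\x_{\le i},\vv_{\le i}):\vv\in\supp Y,\ \vv_{>i}=\y_{>i}\},\qquad E_i=\E g_i(X_{\le i},Y_{>i}).$$
Then $E_0=0$, and $E_n$ is at most the right-hand side of (i). Condition on $(X_{<i},Y_{>i})$. For all $a\in\supp\alpha_i$ and $b\in\supp\beta_i$ we have
$$g_i\big((X_{<i},a),Y_{>i}\big)\ge g_{i-1}\big(X_{<i},(b,Y_{>i})\big)+f(a,b).$$
Average over a coupling of $\alpha_i$ and $\beta_i$ that attains $f^+$. The first term depends only on $a$ and the second only on $b$, so their averages do not depend on the coupling. Removing the conditioning, we get $E_i\ge E_{i-1}+\E f^+(\alpha_i,\beta_i)$. Now sum over $i$.

(ii) Let $a,a'\in\supp\alpha_i$ and $b,b'\in\supp\beta_i$. There are $\x,\x'\in\supp X$ that agree before position $i$ and have $a,a'$ in position $i$. There are $\y,\y'\in\supp Y$ that agree after position $i$ and have $b,b'$ in position $i$. The vector $c(\x,\y)-c(\x,\y')-c(\x',\y)+c(\x',\y')$ lies in $\Gamma$, and every position other than $i$ contributes zero to it.
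\end{proof}

The following proposition is the heart of the paper.

\begin{prop}\label{main}
Let $\delta>0$ and $n\ge n_0(c,\delta)$. Let $\A\subset\Sigma_1^n$, $\B\subset\Sigma_2^n$ and $\emptyset\ne\EE_0\subset\A\times\B$. Then there are $\EE\subset\EE_0$, $w\in\Z^d$ and a subgroup $\Gamma$ of $\Z^d$ such that the following holds for the profile of the uniformly random pair from $\EE$.\\
(i) $|\EE|\ge e^{-\delta n}|\EE_0|$, and $c(\x,\y)=w$ for all $(\x,\y)\in\EE$.\\
(ii) For all but at most $\delta n$ indices $i$, the pair $(\alpha_i,\beta_i)$ is always $\Gamma$-additive.\\
(iii) If $t\in w+\Gamma$ and $t\notin c(\A,\B)$, then there is a unit vector $\theta\in\mathbb R^d$ such that the function $f=\langle\theta,c\rangle$ satisfies $\E f^+(\alpha,\beta)<\langle\theta,t\rangle/n+\delta$.
\end{prop}

\begin{proof}
Let $C\ge1$ bound the norms of the values of $c$, and let $m$ be a large integer. Consider a set $D\subset\Z^d$ in the ball of radius $Cm$ around the origin, and a point $v\in D$. Fix a subset $Z\subset D$ containing $v$ such that
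\begin{equation}\label{eq:label}
\text{$D$ is within distance $\delta m/4$ of $Z$, \ and $Z-v$ generates the same group as $D-v$.}
\end{equation}
We can take $|Z|=O(\log m)$, with a constant depending on $c$ and $\delta$. Indeed, a bounded number of points gives the first property. For the second, add generators one at a time. At most $d$ steps raise the rank, and each of them multiplies the covolume by at most $2Cm$. Every other step at least halves the covolume, which is never less than $1$.

We call $(Z,v)$ the \emph{label} of $(D,v)$. The number of possible labels is $K=e^{O(\log^2m)}$. Fix $m$ so that $\log K\le\delta m/2$. From now on $m$ and $K$ are constants.

Split $[n]$ into $N=\lceil n/m\rceil\le2n/m$ consecutive blocks of length at most $m$. Write $\x^j$ for the $j$-th block of $\x$, and $\x^{<j}$, $\x^{>j}$ for the parts before and after it. We define $\EE_0\supset\EE_1\supset\ldots\supset\EE_N=\EE$ recursively. For $(\x,\y)\in\EE_{j-1}$ put
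$$D_j(\x,\y)=\big\{c(\x^j,\tilde\y^j):(\tilde\x,\tilde\y)\in\EE_{j-1},\ \tilde\x^{<j}=\x^{<j},\ \tilde\y^{>j}=\y^{>j}\big\}.$$
Give $(\x,\y)$ the label of $\big(D_j(\x,\y),c(\x^j,\y^j)\big)$. Let $(Z_j,w_j)$ be the most popular label, and let $\EE_j$ consist of the pairs that have it. Then $|\EE|\ge K^{-N}|\EE_0|$, and (i) holds with $w=\sum_jw_j$.

\begin{cla}\label{sumset}
We have $Z_1+\ldots+Z_N\subset c(\A,\B)$.
\end{cla}

\begin{proof}
Fix $z_j\in Z_j$ for all $j$. We show by induction on $j$ that for every $(\x,\y)\in\EE_j$ there is $\vv\in\B$ with $\vv^{>j}=\y^{>j}$ and $c(\x^i,\vv^i)=z_i$ for all $i\le j$. For $j=0$ take $\vv=\y$.

Let $j\ge1$. Since $z_j\in D_j(\x,\y)$, there is $(\tilde\x,\tilde\y)\in\EE_{j-1}$ with $\tilde\x^{<j}=\x^{<j}$, $\tilde\y^{>j}=\y^{>j}$ and $c(\x^j,\tilde\y^j)=z_j$. The word $\vv$ that the induction hypothesis gives for $(\tilde\x,\tilde\y)$ has the required properties. The case $j=N$ is the claim.
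\end{proof}

Let $(X,Y)$ be uniform on $\EE$, and condition on a value of $(X^{<j},Y^{>j})$. Let $\uu$ be a possible value of $X^j$ and let $\vv$ be a possible value of $Y^j$. Then $c(\uu,\vv)\in D_j(\x,\y)$ for some $(\x,\y)\in\EE$. By \eqref{eq:label}, the point $c(\uu,\vv)$ is within $\delta m/4$ of $Z_j$, and $c(\uu,\vv)-w_j$ lies in the group generated by $Z_j-w_j$.

We apply Lemma~\ref{tele} to the conditioned pair $(X^j,Y^j)$. Its conditional distributions are exactly the $(\alpha_i,\beta_i)$ with $i$ in the $j$-th block. Summing part (i) of the lemma over the blocks, we get for any unit vector $\theta$ and $f=\langle\theta,c\rangle$ that
\begin{equation}\label{eq:supp}
n\,\E f^+(\alpha,\beta)\le\sum_j\max_{z\in Z_j}\langle\theta,z\rangle+\delta n/2.
\end{equation}
Call a label \emph{frequent} if it is the label $(Z_j,w_j)$ of at least $\sqrt n$ blocks. Let $\Gamma$ be generated by all sets $Z-v$ with $(Z,v)$ frequent. The blocks with other labels cover at most $Km\sqrt n\le\delta n$ coordinates. So Lemma~\ref{tele}(ii) gives (ii).

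It remains to prove (iii). Let $t\in w+\Gamma$, and suppose that there is no suitable $\theta$. By \eqref{eq:supp}, for every unit vector $\theta$,
\begin{equation}\label{eq:deep}
\langle\theta,t\rangle\le\sum_j\max_{z\in Z_j}\langle\theta,z\rangle-\delta n/2.
\end{equation}
We show that $t\in Z_1+\ldots+Z_N$, which by Claim~\ref{sumset} finishes the proof. The argument is of the same kind as in Khovanskii's theorem on iterated sumsets \cite{Kh}.

For each block whose label is not frequent, put $z_j=w_j$. For each frequent label $(Z,v)$, reserve $\lfloor\sqrt n\rfloor$ of its blocks, and distribute their values $z_j$ as evenly as possible over the elements of $Z$. Let $J$ be the set of blocks treated so far, so that $|J|\le K\sqrt n$. Since $2Cm|J|\le\delta n/2$, it follows from \eqref{eq:deep} that $t-\sum_{j\in J}z_j$ lies in $\sum_{j\notin J}\operatorname{conv}Z_j$.

Group the terms of this sum by label and round the coefficients to integers. We obtain $z_j\in Z_j$ for $j\notin J$ such that $e=t-\sum_{j=1}^Nz_j$ is bounded independently of $n$. Moreover, $e\in\Gamma$, because $t-w\in\Gamma$ and $z_j-w_j\in\Gamma$ for all $j$. There are boundedly many possibilities for $e$ and for the set of frequent labels. Hence $e$ is a sum of boundedly many differences $z'-z$, where $z$ and $z'$ lie in the same frequent set $Z$. For each of these differences, change the value of one reserved block from $z$ to $z'$. For large $n$ there are enough reserved blocks to do this, and the new sum is $t$.
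\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

Here $d=1$ and $c(a,b)=ab$, so that $c^-=s$. All lower bounds follow from Propositions~\ref{cont} and~\ref{lower} and from the construction before Theorem~\ref{th3}. We prove the upper bounds.

\subsubsection*{Theorem \ref{th1}}

Suppose that all scalar products in $\A\subset\T$ are at least $l$. Let $X,Y$ be independent and uniform on $\A$. Lemma~\ref{tele}(i) with $f=-c$ gives $\E s(\alpha,\beta)\ge l/n$. By \eqref{eq:ent} and Proposition~\ref{uncross}, we get $\log|\A|\le n\Phi(P,l/n)$.

\subsubsection*{Theorem \ref{th2}}

Fix a small $\varepsilon>0$, and let $\A\subset\T$ avoid the scalar product $l\le\bar l$. We may assume that $|\A|\ge e^{\varepsilon n}$ and that $n$ is large.

\begin{cla}\label{reg}
There are $\rho,\rho'>0$, depending only on $\Sigma$ and $\varepsilon$, and a subfamily $\A'\subset\A$ with the following properties. We have $|\A'|\ge e^{-\varepsilon n}|\A|$, and all but $e^{-\rho'n}|\A'|^2$ pairs $(\x,\y)\in\A'\times\A'$ satisfy $\langle\x,\y\rangle\ge\bar l+\rho n$.
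\end{cla}

We call such pairs \emph{close}.

\begin{proof}
For a nonempty $\mathcal S\subset\T$ let $\mu(\mathcal S)$ be the average of its vectors. Let $\mathbf p=\mu(\T)$, which is a constant vector. Then $\|\mu(\mathcal S)\|^2=\bar l+\|\mu(\mathcal S)-\mathbf p\|^2$. Since $H(P)\ge\varepsilon$, every $\x\in\T$ satisfies $\|\x-\mathbf p\|^2\ge\sigma n$ for some $\sigma=\sigma(\Sigma,\varepsilon)>0$.

Split $[n]$ into $r$ nearly equal intervals, where $r=r(\Sigma,\varepsilon)$ is large. For each $\x$, one of them contributes at least $\sigma n/r$ to $\|\x-\mathbf p\|^2$. By the pigeonhole principle, at least $|\A|/(r|\Sigma|^{\lceil n/r\rceil})\ge e^{-\varepsilon n/2}|\A|$ vectors of $\A$ share such an interval and coincide on it. The family $\A_1$ of these vectors satisfies $\|\mu(\A_1)\|^2\ge\bar l+3\rho n$, where $\rho=\sigma/(3r)$.

Put $\nu=\varepsilon/(2L^2)$, and choose a nonempty $\A'\subset\A_1$ that maximizes $\log|\A'|+\nu\|\mu(\A')\|^2$. Write $\mu=\mu(\A')$. Comparison with $\A_1$ gives $|\A'|\ge e^{-\varepsilon n/2}|\A_1|$ and $\|\mu\|^2\ge\bar l+3\rho n$. Let $\mathcal S\subset\A'$ have density $p\in(0,1)$. Comparison with $\mathcal S$ and with $\A'\setminus\mathcal S$ gives
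$$p\|\mu(\mathcal S)-\mu\|^2\le p\|\mu(\mathcal S)\|^2+(1-p)\|\mu(\A'\setminus\mathcal S)\|^2-\|\mu\|^2\le\frac{h(p)}\nu\le\frac p\nu\log\frac ep.$$
Take any $\vv$ with $\|\vv\|^2\le L^2n$, and let $\mathcal S=\{\x\in\A':\langle\x-\mu,\vv\rangle\le-\rho n\}$. If $\mathcal S$ is nonempty, then $\|\mu(\mathcal S)-\mu\|^2\ge\rho^2n/L^2$. So the density of $\mathcal S$ is at most $e^{1-\nu\rho^2n/L^2}$. Apply this with $\vv=\y$ and with $\vv=\mu$ in the identity
$$\langle\x,\y\rangle=\|\mu\|^2+\langle\x-\mu,\y\rangle+\langle\y-\mu,\mu\rangle.$$
The claim follows.
\end{proof}

Put $M=M(\Sigma)$.

\begin{cla}\label{cong}
At least $e^{-o(n)}|\A'|^2$ pairs in $\A'\times\A'$ satisfy $\langle\x,\y\rangle\equiv k\pmod M$.
\end{cla}

\begin{proof}
We may assume that $M>1$. By Tur\'an's theorem it is enough to show that a family $\mathcal S\subset\T$ in which no two distinct vectors satisfy this congruence has size $e^{o(n)}$.

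If $M$ is a power of a prime $p$, as it is for $\{0,\pm1\}$, this is the Frankl--Wilson argument. The matrix with entries $\binom{\langle\x,\y\rangle-k-1}{M-1}$, where $\x,\y\in\mathcal S$, is diagonal and nonsingular modulo $p$. Its rank over $\mathbb Q$ is $O(n^{M-1})$.

For general $M$ we use the following bound on matching vector families. If $M$ is fixed and $\uu_1,\ldots,\uu_r,\vv_1,\ldots,\vv_r\in\Z_M^n$ satisfy $\langle\uu_i,\vv_j\rangle=0$ exactly when $i=j$, then $r\le2^{O(n/\log n)}$. Bhowmick, Dvir and Lovett \cite{BDL} derived this from the polynomial Freiman--Ruzsa conjecture in $\Z_M^n$, which was then proved by Gowers, Green, Manners and Tao \cite{GGMT}. Apply the bound to the vectors $(\x,1)$ and $(\x,-k)$ with $\x\in\mathcal S$.
\end{proof}

The last step is stated separately, since we need it twice.

\begin{cla}\label{finish}
Let $0<\delta<\rho$, and let $\EE_0\subset\A'\times\A'$ consist of at least $e^{-\delta n}|\A'|^2$ close pairs. Apply Proposition~\ref{main} with both families equal to $\A'$, and write $\Gamma=g\Z$ with $g\ge0$. If $l\in w+\Gamma$, or if $g$ does not divide $M$, then
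$$\log|\A'|\le n\Phi(P,\,l/n-2L^2\delta)+2\delta n.$$
\end{cla}

\begin{proof}
By \eqref{eq:ent},
\begin{equation}\label{eq:ent2}
n\,\E H(\alpha)\ge\log|\A'|-2\delta n,\qquad n\,\E H(\beta)\ge\log|\A'|-2\delta n.
\end{equation}
In view of Proposition~\ref{uncross}, it is enough to show that $\E s(\alpha,\beta)\ge l/n-2L^2\delta$. We have $\langle X,Y\rangle=w\ge l+\rho n$. The conditional distribution of $(X_i,Y_i)$ given $(X_{<i},Y_{>i})$ is a coupling of $\alpha_i$ and $\beta_i$. Hence $\E c^+(\alpha,\beta)\ge w/n>l/n+\delta$.

Suppose that $l\in w+\Gamma$. Then Proposition~\ref{main}(iii) applies to $t=l$, and the last inequality excludes $\theta=1$. So $\theta=-1$, which means that $\E s(\alpha,\beta)>l/n-\delta$.

Suppose that $g$ does not divide $M$; this includes $g=0$. A nonzero mixed difference $(a-a')(b-b')$ divides $M$, and so it is not in $\Gamma$. Thus in any $\Gamma$-additive pair one of the distributions is a point mass, and there is only one coupling. By Proposition~\ref{main}(ii), we have $\E s(\alpha_i,\beta_i)=\E X_iY_i$ for all but $\delta n$ indices $i$. Therefore $\E s(\alpha,\beta)\ge w/n-2L^2\delta$.
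\end{proof}

Now let $\EE_0$ be the set of close pairs with $\langle\x,\y\rangle\equiv k\pmod M$. By Claims~\ref{reg} and~\ref{cong}, it has size at least $e^{-\delta n}|\A'|^2$ for any fixed $\delta>0$ and large $n$. We have $w\equiv k\equiv l\pmod M$, so $l\in w+\Gamma$ whenever $g$ divides $M$. Thus Claim~\ref{finish} always applies. For small enough $\delta$, Proposition~\ref{cont} gives $\log|\A|\le n\Phi(P,l/n)+2\varepsilon n$. Theorem~\ref{th2} follows.

\subsubsection*{Theorem \ref{th3}}

Take $\A'$ from Claim~\ref{reg}. We may assume that $\log|\A'|\ge n\Psi(P)+\varepsilon n$, since otherwise we are done. We shall choose $\EE_0$ so that $g$ has to be odd. Then either $g=1$ or $g$ does not divide $M=4$, and Claim~\ref{finish} completes the proof as above.

Let $U$ be uniform on $\A'$, and put $p_i=\Pr(U_i\ne0)$. For $\x\in\A'$, let $\phi_i(\x)$ be the smaller of the conditional probabilities of $U_i=0$ and $U_i\neq0$ given $U_{<i}=\x_{<i}$. Define $\psi_i(\x)$ in the same way, conditioning on $U_{>i}=\x_{>i}$. Let $\bar\phi_i$ and $\bar\psi_i$ be their averages over $\A'$. By the chain rule and concavity,
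$$\log|\A'|\le\sum_i\Big(H\big(|U_i|\,\big|\,U_{<i}\big)+H\big(U_i\,\big|\,|U_i|\big)\Big)\le\sum_ih(\bar\phi_i)+n\big(H(P)-h(\kappa)\big).$$
Hence $\sum_ih(\bar\phi_i)\ge\frac12nh(\kappa)+\varepsilon n$, and the same holds for the $\bar\psi_i$.

On the other hand, $\bar\phi_i$ and $\bar\psi_i$ are at most $\min(p_i,1-p_i)$. Therefore
$$\sum_ih\big(\max(\bar\phi_i,\bar\psi_i)\big)\le\sum_ih(p_i)\le nh(\kappa),$$
and so $\sum_ih\big(\min(\bar\phi_i,\bar\psi_i)\big)\ge2\varepsilon n$. Define $\eta\in(0,1/2]$ by $h(\eta)=2\varepsilon$. By concavity, the average of $\min(\bar\phi_i,\bar\psi_i)$ is at least $\eta$, and thus $\sum_i\bar\phi_i\bar\psi_i\ge\eta^2n$. It follows that a proportion at least $\eta^2/2$ of the pairs in $\A'\times\A'$ satisfy
\begin{equation}\label{eq:overlap}
\sum_i\phi_i(\x)\psi_i(\y)\ge\eta^2n/2.
\end{equation}
Let $\EE_0$ be the set of close pairs satisfying \eqref{eq:overlap}, and take $\delta<\min(\rho,\eta^2/10)$. For large $n$ we have $|\EE_0|\ge e^{-\delta n}|\A'|^2$, so \eqref{eq:ent2} holds.

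Let $\alpha_i^*$ be the distribution of $U_i$ given that $U_{<i}$ takes the value $X_{<i}$. Let $\beta_i^*$ be the distribution of $U_i$ given that $U_{>i}$ takes the value $Y_{>i}$. Since $\prod_i\alpha_i^*(X_i)=1/|\A'|$, the relative entropies satisfy
$$\sum_i\E D(\alpha_i\|\alpha_i^*)=\log|\A'|-n\,\E H(\alpha)\le2\delta n.$$
The same holds for the $\beta_i$.

Suppose that $g$ is even, and let $(\alpha_i,\beta_i)$ be $\Gamma$-additive. Then the absolute value is constant on $\supp\alpha_i$ or on $\supp\beta_i$, since otherwise some mixed difference equals $\pm1$. In the first case
$$D(\alpha_i\|\alpha_i^*)\ge-\log\alpha_i^*(\supp\alpha_i)\ge-\log(1-\phi_i(X))\ge\phi_i(X).$$
In the second case $D(\beta_i\|\beta_i^*)\ge\psi_i(Y)$ in the same way. By Proposition~\ref{main}(ii),
$$\E\sum_i\phi_i(X)\psi_i(Y)\le2\delta n+2\delta n+\delta n<\eta^2n/2,$$
which contradicts \eqref{eq:overlap}. So $g$ is odd, and the proof is complete.

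\section{Proof of Theorem \ref{th4}}

We use induction on $|\Sigma_1|+|\Sigma_2|$. Put $S=\max(|\Sigma_1|,|\Sigma_2|,2)$, assume that $\varepsilon$ is small, and choose $0<\zeta<1/2$ with $h(\zeta)+\zeta\log S\le\varepsilon/2$.

Suppose that $P(a)<\zeta$ for some $a\in\Sigma_1$. Losing a factor of at most $e^{\varepsilon n/2}$ in each family, we may assume that the letter $a$ occupies the same set $J$ in all words of $\A$, and that all words of $\B$ coincide on $J$. Delete $J$ and apply the induction hypothesis with $\varepsilon/2$ and the translated target. Then put $J$ back as at most $S$ new parts. The same argument applies to $Q$. So we may assume that all values of $P$ and $Q$ are at least $\zeta$.

Fix letters $a_0,b_0$, and replace $c(a,b)$ by $c(a,b)-c(a,b_0)-c(a_0,b)+c(a_0,b_0)$. This translates $c(\x,\y)$ by a constant on $\T(n,P)\times\T(n,Q)$, and we translate $t$ accordingly. Now $c$ takes values in the group generated by its mixed differences. If $t$ is not in this group, then the pair $\big(\T(n,P),\T(n,Q)\big)$ satisfies the second alternative. Otherwise the group is nontrivial, and we may identify it with $\Z^d$, changing $d$ if necessary.

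Let $\theta$ be a unit vector and $f=\langle\theta,c\rangle$. Some mixed difference of $f$ is bounded away from zero, uniformly in $\theta$. Perturbing the product coupling by $\pm\zeta^2$ on the corresponding four cells, we get
\begin{equation}\label{eq:width}
f^+(P,Q)-f^-(P,Q)\ge\omega
\end{equation}
for some $\omega=\omega(c,\zeta)>0$. Put $\eta=\varepsilon/(2\log S)$, and let $\delta$ be sufficiently small in terms of $c,\eta,\zeta,\omega$. The constants in $O(\cdot)$ below depend only on $c$. Apply Proposition~\ref{main} to $\EE_0=\A\times\B$. By \eqref{eq:ent}, the profile satisfies $n\,\E H(\alpha)\ge\log|\A|-\delta n$ and $n\,\E H(\beta)\ge\log|\B|-\delta n$.

We first explain how to turn a profile into a product pair. Let $(\alpha',\beta')$ be a random pair with finitely many values such that
\begin{equation}\label{eq:good}
\begin{aligned}
\E\alpha'&=P+O(\delta),&\qquad n\,\E H(\alpha')&\ge\log|\A|-O(\delta n),\\
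\E\beta'&=Q+O(\delta),& n\,\E H(\beta')&\ge\log|\B|-O(\delta n).
\end{aligned}
\end{equation}
By Carath\'eodory's theorem we may keep only $2S+2$ of its values, with new probabilities, without changing these expectations or that of one further real function. To a value of probability $\pi_r$ assign a part of size $\lfloor(1-\eta)\pi_rn\rfloor$. On this part prescribe the two compositions given by that value, rounded without using letters outside their supports.

There remain $\eta n+O(1)$ coordinates. To obtain the total compositions $P$ and $Q$, the first word needs $\eta nP(a)+O(\delta n)$ more copies of each letter $a$, and the second needs $\eta nQ(b)+O(\delta n)$ more copies of each $b$. All these numbers are positive. On the remaining coordinates we put fixed words $\uu$ and $\vv$ made of these letters, which adds at most $S^2$ parts. The resulting product pair satisfies
$$\log|\A^*|\ge(1-\eta)n\,\E H(\alpha')-O(\log n)\ge\log|\A|-\varepsilon n,$$
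and similarly for $\B^*$. We are still free to arrange the letters of $\uu$ and $\vv$.

Suppose first that $\Gamma\ne\Z^d$. Let $(\alpha',\beta')$ be the profile conditioned on being $\Gamma$-additive. It satisfies \eqref{eq:good} by Proposition~\ref{main}(ii). On the letters used in any one part, $c(a,b)$ is congruent modulo $\Gamma$ to a function of $a$ plus a function of $b$. Since the compositions are fixed, $c(\A^*,\B^*)$ lies in a single coset of $\Gamma$.

Some mixed difference, say that of $a,a',b,b'$, is not in $\Gamma$. Arrange $\uu$ and $\vv$ so that two coordinates carry the pairs $(a,b)$ and $(a',b')$. Exchanging these letters $b$ and $b'$ in $\vv$ changes the coset. So for one of the two arrangements the coset does not contain $t$, and the second alternative holds.

Suppose now that $\Gamma=\Z^d$. Take $\theta$ and $f$ from Proposition~\ref{main}(iii), and put $\tau=\langle\theta,t\rangle/n$. Then $\E f^+(\alpha,\beta)<\tau+\delta$. Transportation problems with integer margins have integer optimal solutions. So the smallest and the largest values of $f(\uu,\vv)$ are $\eta nf^-(P,Q)+O(\delta n)$ and $\eta nf^+(P,Q)+O(\delta n)$.

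If $\tau\ge f^-(P,Q)+\eta\omega/2$, take $(\alpha',\beta')=(\alpha,\beta)$, preserve $\E f^+$ when reducing the number of values, and make $f(\uu,\vv)$ as small as possible. For all $(\x,\y)\in\A^*\times\B^*$ we get
$$\frac{f(\x,\y)}n\le(1-\eta)\tau+\eta f^-(P,Q)+O(\delta)\le\tau-\frac{\eta^2\omega}2+O(\delta)<\tau.$$
If $\tau<f^-(P,Q)+\eta\omega/2$, take the constant pair $(\alpha',\beta')=(P,Q)$, which also satisfies \eqref{eq:good}, and make $f(\uu,\vv)$ as large as possible. By \eqref{eq:width},
$$\frac{f(\x,\y)}n\ge(1-\eta)f^-(P,Q)+\eta f^+(P,Q)-O(\delta)\ge f^-(P,Q)+\eta\omega-O(\delta)>\tau.$$
In both cases the first alternative holds. The proof is complete.

\begin{thebibliography}{99}
\bibitem{AD} R. Ahlswede, D. E. Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete 43 (1978), 183--185.
\bibitem{AK} R. Ahlswede, L. H. Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.
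\bibitem{AYZ} R. Ahlswede, E.-H. Yang, Z. Zhang, \emph{Identification via compressed data}, IEEE Trans. Inform. Theory 43 (1997), 48--70.
\bibitem{ABR} A. R. Akhiiarov, A. V. Bobu, A. M. Raigorodskii, \emph{Lower bounds on the independence numbers of distance graphs with vertices in $\{-1,0,1\}^n$}, arXiv:2412.17120.
\bibitem{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii, A. Raigorodskii, \emph{A polynomial method over formal power series}, arXiv:2610.39460.
\bibitem{BDL} A. Bhowmick, Z. Dvir, S. Lovett, \emph{New bounds for matching vector families}, SIAM J. Comput. 43 (2014), 1654--1683.
\bibitem{CK} I. Csisz\'ar, J. K\"orner, \emph{Broadcast channels with confidential messages}, IEEE Trans. Inform. Theory 24 (1978), 339--348.
\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. 12 (1961), 313--320.
\bibitem{FK1} P. Frankl, A. Kupavskii, \emph{Intersection theorems for $\{0,\pm1\}$-vectors and $s$-cross-intersecting families}, arXiv:1603.00938.
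\bibitem{FK2} P. Frankl, A. Kupavskii, \emph{Intersection theorems for $(-1,0,1)$-vectors}, arXiv:2004.08721.
\bibitem{FR} P. Frankl, V. R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. 300 (1987), 259--286.
\bibitem{FW} P. Frankl, R. M. Wilson, \emph{Intersection theorems with geometric consequences}, Combinatorica 1 (1981), 357--368.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.
\bibitem{GLRU} A. E. Guterman, V. K. Lyubimov, A. M. Raigorodskii, S. A. Usachev, \emph{On independence numbers of distance graphs with vertices in $\{-1,0,1\}^n$: estimates, conjectures, and applications to the Nelson--Erd\H os--Hadwiger problem and the Borsuk problem}, J. Math. Sci. 165 (2010), 689--709.
\bibitem{KL} P. Keevash, E. Long, \emph{Forbidden vector-valued intersections}, arXiv:1706.03740.
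\bibitem{Kh} A. G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.
\bibitem{Ma} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory 32 (1986), 445--446.
\bibitem{R1} A. M. Raigorodskii, \emph{On a bound in Borsuk's problem}, Russian Math. Surveys 54 (1999), 453--454.
\bibitem{R2} A. M. Raigorodskii, \emph{On the chromatic number of a space}, Russian Math. Surveys 55 (2000), 351--352.
\bibitem{Yu} L. Yu, \emph{Exact exponents for concentration and isoperimetry in product Polish spaces}, arXiv:2205.07596.
\end{thebibliography}

\end{document}
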